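\documentclass[reqno,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=28mm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\lcm}{lcm}

\begin{document}

\title{Desynchronisation in a Ring of Bistable Particles:\\
A Short Proof for Every Particle Number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We study the potential landscape of $N\geq3$ bistable particles, coupled on
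a ring, just below the synchronisation threshold. Berglund, Fernandez and
Gentz showed by a centre-manifold analysis that there are $2N+3$ stationary
points for even $N$, and $4\ell N+3$ for odd $N$, and found their indices and
the height of the barrier. They conjectured that $\ell=1$. We give one short
proof for both parities, which also establishes the conjecture. The
implicit-function theorem reduces the problem to the non-vanishing of a single
Taylor coefficient. Up to an explicit non-zero factor, this coefficient is a
Galois conjugate of a sum of positive terms.
\end{abstract}

\leftline{\small 2020 {\it Mathematics Subject Classification.\/}
37G40, 37L60 (primary), 11R18, 60K35 (secondary)}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction}
\label{sec_in}

A ring of bistable units with nearest-neighbour coupling is a basic example of
a spatially extended metastable system. Weak noise makes it switch, on rare
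occasions, between its two stable uniform states. The waiting time and the
route of a switch are dictated by the saddles of the potential~\cite{FW}.

Berglund, Fernandez and Gentz~\cite{BFG1} studied these saddles for $N$
particles in a quartic double well. For strong coupling, the origin is the
only saddle. Their main theorem describes the saddles which split off from it
when the coupling falls below a threshold $\gamma_1$. For even $N$ they found
exactly $2N$ new points. For odd $N$ they found a multiple of $4N$, and
conjectured that the number is $4N$. They tested this numerically up to
$N=101$, and proved it for sufficiently large $N$ in~\cite{BFG2}.

The general theory of such bifurcations with dihedral symmetry is
classical~\cite{GSS}, and so is its variational version for periodic points of
symplectic maps~\cite{BF}. Here the map is a cubic H\'enon map with central
symmetry, whose odd resonances are discussed by means of normal forms
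in~\cite{GKSS,Gon}. The general theory gives the number of new points provided
a certain resonant coefficient is not zero. The difficulty is to verify this
condition, because the order of the coefficient grows with $N$.

Our aim is a short, self-contained proof for all $N\geq3$. It rests on two
observations.
\begin{itemize}
\item Stationary points and their indices can be found without following the
flow. We therefore use a Lyapunov--Schmidt reduction of the potential. When
the two critical Fourier amplitudes are treated as independent, and one of
them is set to zero, the problem collapses to the identity~\eqref{oneline} for
one power series in one variable. This takes the place of the centre manifold,
its partial differential equations, and the double-index recursion which has
to be analysed in~\cite[Section~4.3]{BFG1}.

\item The resonant coefficient lies in a cyclotomic field, so its
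non-vanishing may be checked on any Galois conjugate. For one conjugate, all
denominators in its recursive definition have the same sign, and no
cancellation is possible. The mixed signs which obstruct the odd case
in~\cite{BFG1} thus need no estimate.
\end{itemize}

Several ingredients are borrowed. The reduction and the count in polar
coordinates are the standard ones~\cite{GSS,BF}. Keeping only positive
frequencies is the device behind the semi-standard map~\cite{GP}. The cubic
recursion which we read off from~\eqref{oneline}, and the induction on its
signs for even $N$, appear in~\cite[Lemma~4.6 and Proposition~4.7]{BFG1}.
Galois conjugation is a classical tool, and arithmetic methods are applied to
a related non-degeneracy question for one-dimensional holomorphic maps
in~\cite{BHV}. We know of no earlier use of conjugation for the present
problem. No result of these works enters our proof, which relies on the
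holomorphic implicit-function theorem and on the irreducibility of cyclotomic
polynomials.

The model and all results are stated in Section~\ref{sec_res}. In
Section~\ref{sec_sync} we confine the new stationary points to a neighbourhood
of the origin, and in Section~\ref{sec_fourier} we count them.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Model and Results}
\label{sec_res}

\subsection{Definition of the Model}

Let $N\geq3$ and $\Lambda=\Z/N\Z$. For a coupling strength $\gamma>0$, the
potential of a configuration $x\in\R^\Lambda$ is
\begin{equation}
\label{pot}
V_\gamma(x)=\sum_{j\in\Lambda}\Bigl(\frac14x_j^4-\frac12x_j^2\Bigr)
+\frac\gamma4\sum_{j\in\Lambda}(x_{j+1}-x_j)^2\;.
\end{equation}
The associated diffusion is
$\dd x(t)=-\nabla V_\gamma(x(t))\,\dd t+\sigma\,\dd W(t)$, with $W$ a standard
Brownian motion in $\R^\Lambda$. Writing $x^3=(x_j^3)_{j\in\Lambda}$, we have
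\begin{equation}
\label{grad}
\nabla V_\gamma(x)=(\gamma\Sigma-1)x+x^3\;,
\qquad
(\Sigma x)_j=x_j-\tfrac12(x_{j+1}+x_{j-1})\;.
\end{equation}

\subsection{Potential Landscape and Symmetries}

We denote by $\cS(\gamma)$ the set of stationary points of $V_\gamma$. The
subset $\cS_k$ consists of those whose Hessian is non-degenerate and has $k$
negative eigenvalues; for $k\geq1$ these are the \emph{$k$-saddles}. The
origin $O$ and the uniform states $I^\pm=\pm(1,\dots,1)$ are stationary for
every $\gamma$.

The shift $(Rx)_j=x_{j+1}$, the reflection $(x_j)\mapsto(x_{-j})$ and the sign
change $x\mapsto-x$ generate a group $G$ which preserves $V_\gamma$, and hence
each $\cS_k$. We write $O_x$ for the $G$-orbit of $x$.

Let $\omega=\e^{2\pi\ii/N}$. The Fourier modes
$e_k=(\omega^{jk})_{j\in\Lambda}$, $k\in\Z/N\Z$, diagonalise $\Sigma$, with
eigenvalues $1-\cos(2\pi k/N)$. Put
\begin{equation}
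\label{threshold}
\gamma_1=\frac1{1-\cos(2\pi/N)}\;,\qquad
\lambda=1-\frac\gamma{\gamma_1}\;,\qquad
H=\gamma_1\Sigma-1\;.
\end{equation}
The matrix $H$ is the Hessian at $O$ for $\gamma=\gamma_1$. Its eigenvalue is
$-1$ on $e_0$, zero on $e_{\pm1}$, and positive on all other modes.

\subsection{Desynchronisation Bifurcation}

Set $q=\lcm(2,N)$, so that $q=N$ for even $N$ and $q=2N$ for odd $N$.

\begin{theorem}[Desynchronisation bifurcation]
\label{thm_main}
For each $N\geq3$ there is a $\delta=\delta(N)>0$ such that, whenever
$\gamma_1-\delta<\gamma<\gamma_1$, the potential $V_\gamma$ has exactly $2q+3$
stationary points. For suitable $A=A(\gamma)$ and $B=B(\gamma)$, they are
\begin{equation}
\label{decomp}
\cS_0=\{I^+,I^-\}\;,\qquad \cS_1=O_A\;,\qquad \cS_2=O_B\;,\qquad
\cS_3=\{O\}\;.
\end{equation}
For $x\in\{A,B\}$, the orbit $O_x$ has $q$ elements, namely
$x,Rx,\dots,R^{N-1}x$ if $N$ is even, and these points together with their
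negatives if $N$ is odd. The common height of the $1$-saddles satisfies
\begin{equation}
\label{height}
\frac{V_\gamma(A)}N=
\begin{cases}
-\frac14(1-\gamma)^2 & \text{if $N=4$\;,}\\[4pt]
-\frac16\lambda^2+\cO(\lambda^3) & \text{if $N\neq4$\;.}
\end{cases}
\end{equation}
\end{theorem}

For even $N$, this is Theorem~2.3 of~\cite{BFG1}. For odd $N$, it is
Theorem~2.5 of that paper with $\ell=1$, and includes its Conjecture~2.6. As
there, error terms may depend on $N$. The proof is completed in
Section~\ref{ssec_count}.

\begin{remark}
\label{rem_shape}
The argument locates the saddles as well. For $N\neq4$ it gives the following.
\begin{itemize}
\item Each new saddle has coordinates
$2\sqrt{\lambda/3}\,\cos(2\pi j/N+\varphi)+\cO(\lambda^{3/2})$ with
$\varphi\in\frac\pi q\Z$, and has the same isotropy group as its leading term.

\item For even $N$, one can take $A$ with profile $\sin(2\pi(j-\frac12)/N)$
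and $B$ with profile $\sin(2\pi j/N)$. For odd $N$, the two orbits are
represented by the profiles $\sin(2\pi j/N)$ and $\cos(2\pi j/N)$. We do not
decide which of these two has index $1$. That depends on the sign predicted
in~\cite[Conjecture~4.9]{BFG1}, which the theorem does not require.

\item With the constant $\kappa\neq0$ of Proposition~\ref{prop_kappa},
\begin{equation}
\label{gap}
\frac{V_\gamma(B)-V_\gamma(A)}N
=4|\kappa|\Bigl(\frac\lambda3\Bigr)^{q/2}\bigl[1+\cO(\lambda)\bigr]\;.
\end{equation}
\end{itemize}
\end{remark}

\subsection{Subsequent Bifurcations}

The Hessian at the origin also has a two-dimensional kernel at
$\gamma_M=(1-\cos(2\pi M/N))^{-1}$ for $2\leq M<N/2$. The following count was
obtained in~\cite{BFG2} for $N$ large compared with $M$. Our proof applies
without that restriction.

\begin{prop}
\label{prop_M}
Let $1\leq M<N/2$. There is a neighbourhood of $O$ which, for all
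$\gamma<\gamma_M$ close enough to $\gamma_M$, contains exactly $4N/\gcd(N,2M)$
stationary points besides $O$. Half of them belong to $\cS_{2M-1}$ and half to
$\cS_{2M}$.
\end{prop}

\subsection{Stochastic Case}

In~\cite[Theorem~2.10]{BFG1}, the description of the landscape is combined
with Wentzell--Freidlin theory, a standard step which we do not repeat. For
$\gamma$ just below $\gamma_1$, it yields transition times from $I^-$ to $I^+$
of exponential order $\e^{2[V_\gamma(A)+N/4]/\sigma^2}$, and transition paths
which pass near $O_A$. For odd $N$, the statement on paths is made there under
Conjecture~2.6. By Theorem~\ref{thm_main}, this hypothesis always holds.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Synchronisation at the Threshold}
\label{sec_sync}

Throughout, $\langle x,y\rangle=\sum_jx_jy_j$, with no conjugation for complex
vectors.

\begin{lemma}
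\label{lem_loc}
The points $I^\pm$ belong to $\cS_0$. If $\cU$ is a neighbourhood of $O$, then
$\cS(\gamma)\subset\cU\cup\{I^+,I^-\}$ for all $\gamma$ close enough to
$\gamma_1$.
\end{lemma}

\begin{proof}
Let $x\in\cS(\gamma_1)$, let $\mu$ be the mean of its coordinates, and put
$u=x-\mu e_0$. Since $u$ is orthogonal to $e_0$,
\begin{equation}
0=\langle u,\nabla V_{\gamma_1}(x)\rangle
=\langle u,Hu\rangle+\sum_{j\in\Lambda}(x_j-\mu)(x_j^3-\mu^3)\;.
\end{equation}
All terms on the right are non-negative. Hence $x_j=\mu$ for all $j$, and
$\cS(\gamma_1)=\{O,I^+,I^-\}$.

For any $\gamma>0$, the largest coordinate $x_j$ of a stationary point
satisfies $x_j-x_j^3=\gamma(\Sigma x)_j\geq0$, so $x_j\leq1$. By symmetry,
$\cS(\gamma)\subset[-1,1]^\Lambda$. By compactness, $\cS(\gamma)$ lies in any
given neighbourhood of $\{O,I^+,I^-\}$ once $\gamma$ is close to $\gamma_1$.
Finally, the Hessian $\gamma\Sigma+\operatorname{diag}(3x_j^2-1)$ is positive
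definite on the convex set $\{x:\min_jx_j>1/\sqrt3\}$. So $I^+$ lies in
$\cS_0$ and is the only stationary point in this set, and likewise for $I^-$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Fourier Representation}
\label{sec_fourier}

\subsection{The Reduced Potential}

Regard $V_\gamma$ as a polynomial on $\C^\Lambda$. Write $x=ze_1+we_{-1}+v$,
with $v$ in the span $F$ of the modes $e_k$, $k\neq\pm1$, and consider the
equation
\begin{equation}
\label{range}
\nabla V_\gamma(x)\in\C e_1\oplus\C e_{-1}\;.
\end{equation}
The matrix $H$ is invertible on $F$. By the implicit-function theorem,
\eqref{range} has a unique small solution $v$ for small $(z,w,\lambda)$, and
it is holomorphic in these variables. Since $(\gamma\Sigma-1)v$ is the
$F$-component of $-x^3$, we have $v=\cO_3$, where $\cO_n$ stands for terms of
degree at least $n$ in $(z,w)$. Omitting $\lambda$ from the notation, we set
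\begin{equation}
X(z,w)=ze_1+we_{-1}+v(z,w)\;,\qquad
\Phi(z,w)=\frac1NV_\gamma(X(z,w))\;.
\end{equation}
Now $\langle e_k,e_l\rangle$ equals $N$ if $k+l\equiv0\pmod N$, and zero
otherwise. Thus $\nabla V_\gamma(X)$ is orthogonal to $F$, and the chain rule
gives
\begin{equation}
\label{gradPhi}
\nabla V_\gamma(X)=(\partial_w\Phi)\,e_1+(\partial_z\Phi)\,e_{-1}\;.
\end{equation}

Equation~\eqref{range} is invariant under $G$ and, for real $\lambda$, under
complex conjugation. By uniqueness, $X(z,\bar z)$ is real for real $\lambda$,
and
\begin{equation}
\label{equiv}
X_{j+1}(z,w)=X_j(\omega z,\omega^{-1}w)\;,\quad
X_{-j}(z,w)=X_j(w,z)\;,\quad
X(-z,-w)=-X(z,w)\;.
\end{equation}
The numbers $\omega$ and $-1$ generate the group of $q$th roots of unity, so
that
\begin{equation}
\label{series}
\Phi(z,w)=\sum_{m\equiv n\ (\mathrm{mod}\ q)}\phi_{m,n}(\lambda)\,z^mw^n\;,
\qquad \phi_{m,n}=\phi_{n,m}\;.
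\end{equation}
Inserting $X$ in~\eqref{pot}, where $v$ contributes only $\cO_6$, we find the
first terms:
\begin{equation}
\label{quartic}
\Phi(z,w)=-\lambda zw+\tfrac32z^2w^2
+\tfrac14\mathbf 1_{\{N=4\}}(z^4+w^4)+\cO_6\;.
\end{equation}

\begin{lemma}
\label{lem_index}
For small real $\lambda$, the stationary points of $V_\gamma$ in a fixed small
neighbourhood of $O$ are the points $X(z,\bar z)$ for which $z$ is a critical
point of the real function $\Psi(z)=\Phi(z,\bar z)$. A non-degenerate critical
point of index $k$ corresponds to a $(k+1)$-saddle.
\end{lemma}

\begin{proof}
Stationary points satisfy~\eqref{range}, so the first claim follows
from~\eqref{gradPhi}. For real $u\in F$,
\begin{equation}
V_\gamma(X(z,\bar z)+u)=N\Psi(z)
+\tfrac12\langle u,\nabla^2V_\gamma(X(z,\bar z))u\rangle+\cO(\|u\|^3)\;.
\end{equation}
In the coordinates $(z,u)$, the Hessian at a stationary point is therefore
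block diagonal. Its second block is close to $H|_F$, and so is non-degenerate
of index $1$.
\end{proof}

\subsection{The Resonant Coefficient}

The first terms of $\Psi$ which are not rotation invariant are
$\phi_{q,0}(\lambda)(z^q+\bar z^q)$. The next result is the heart of the
proof.

\begin{prop}
\label{prop_kappa}
The real number $\kappa=\phi_{q,0}(0)$ is not zero. For even $N$, its sign is
$(-1)^{N/2}$.
\end{prop}

\begin{proof}
Take $\lambda=0$ and $w=0$, and let $h(z)=X_0(z,0)$. By~\eqref{equiv},
$h(z)=z+h_3z^3+h_5z^5+\dotsb$ is odd, and $X_j(z,0)=h(\omega^jz)$.
By~\eqref{series} and $\phi_{1,1}(0)=0$, we have
$\partial_w\Phi(z,0)=\cO(z^{q+1})$ and
$\partial_z\Phi(z,0)=q\kappa z^{q-1}+\cO(z^{q+1})$. The coordinate $j=0$
of~\eqref{gradPhi} thus reads
\begin{equation}
\label{oneline}
\frac{\gamma_1}2\Bigl[(\omega+\omega^{-1})h(z)-h(\omega z)-h(\omega^{-1}z)\Bigr]
+h(z)^3=q\kappa z^{q-1}+\cO(z^{q+1})\;.
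\end{equation}

Put $\zeta=(-1)^N\omega$. For either parity of $N$, this is a primitive $q$th
root of unity, and $\omega^m=(-1)^N\zeta^m$ for odd $m$. Write
$h_m=\beta^{(m-1)/2}a_m$ with $\beta=(-1)^{N+1}2/\gamma_1$, so that $a_1=1$.
For odd $m\geq3$, define
\begin{equation}
D_m=\zeta+\zeta^{-1}-\zeta^m-\zeta^{-m}\;,\qquad
c_m=\sum_{\substack{m_1+m_2+m_3=m\\ m_i\geq1\text{ odd}}}
a_{m_1}a_{m_2}a_{m_3}\;.
\end{equation}
Since $D_{q-1}=0$, comparison of coefficients in~\eqref{oneline} gives
\begin{equation}
\label{rec}
D_ma_m=c_m\quad\text{for odd $m$ with $3\leq m\leq q-3$}\;,
\qquad\quad
q\kappa=\beta^{q/2-2}c_{q-1}\;.
\end{equation}

The $q$th cyclotomic polynomial is irreducible over $\Q$
\cite[Chapter~VI, \S3]{Lang}. Hence the field $\Q(\zeta)$ has an automorphism
$\tau$ with $\tau(\zeta)=\e^{2\pi\ii/q}$, and
\begin{equation}
\label{positive}
\tau(D_m)=2\cos\frac{2\pi}q-2\cos\frac{2\pi m}q>0
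\qquad\text{for $3\leq m\leq q-3$\;.}
\end{equation}
The sum $c_m$ is non-empty and involves only $a_1,\dots,a_{m-2}$. By induction
from $a_1=1$, each of $a_1,a_3,\dots,a_{q-3}$ lies in $\Q(\zeta)$ and has a
positive image under $\tau$. Therefore $\tau(c_{q-1})>0$, so that
$c_{q-1}\neq0$ and $\kappa\neq0$. For even $N$, $\tau$ is the identity and
$\beta<0$, which gives the sign.
\end{proof}

\begin{example}
Let $N=5$ and $g=(\sqrt5-1)/2$. Then~\eqref{oneline} yields $h_3=-g$,
$h_5=-3g$, $h_7=9g^2-3g^3$ and $10\kappa=45g^2-10g^3$. The two terms have
opposite signs. The automorphism $\tau$ sends $\sqrt5$ to $-\sqrt5$, and makes
both of them positive.
\end{example}

\subsection{Counting the Stationary Points}
\label{ssec_count}

\begin{proof}[{\sc Proof of Theorem~\ref{thm_main}}]
We work in a disc $|z|\leq r_0$, choosing first $r_0$ and then $\lambda>0$
small enough. By Lemmas~\ref{lem_loc} and~\ref{lem_index}, it remains to find
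the critical points of $\Psi$ there. By~\eqref{quartic}, $z=0$ is a
non-degenerate maximum, so $O\in\cS_3$. For $z=r\e^{\ii\varphi}\neq0$, the
series~\eqref{series} becomes
\begin{equation}
\label{polar}
\Psi=\sum_{k\geq0}f_k(r^2,\lambda)\,r^{kq}\cos(kq\varphi)\;,
\qquad f_1(0,0)=2\kappa\;.
\end{equation}
The $f_k$ are analytic, and Cauchy's estimates give $|f_k|\leq K^k$ for
$k\geq1$, with $K$ independent of small $r$ and $\lambda$.

\begin{itemize}
\item \emph{The angle.} The quotient $\sin(kq\varphi)/\sin(q\varphi)$ is a
trigonometric polynomial bounded by $k$. Differentiating~\eqref{polar}, we
obtain
\begin{equation}
\label{angular}
\partial_\varphi\Psi
=-2q\,r^q\sin(q\varphi)\bigl[\kappa+\cO(r^2+\lambda)\bigr]\;.
\end{equation}
The bracket is continuous, and does not vanish by
Proposition~\ref{prop_kappa}. So $\partial_\varphi\Psi$ vanishes exactly on
the $2q$ rays $\varphi\in\frac\pi q\Z$. On these rays
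$\partial_r\partial_\varphi\Psi=0$, and $\partial_\varphi^2\Psi$ is non-zero,
with the sign of $-\kappa\cos(q\varphi)$.

\item \emph{The radius.} Since $q$ is even, $\Psi$ is analytic in $s=r^2$
along each ray. By~\eqref{quartic},
\begin{equation}
\Psi=-\lambda s+bs^2+\cO(s^3)\;,\qquad
b=\tfrac32+\tfrac12\mathbf 1_{\{N=4\}}\cos(4\varphi)\geq1\;.
\end{equation}
Thus $\partial_s^2\Psi>0$ on $[0,r_0^2]$, while $\partial_s\Psi$ is negative
at $0$ and positive at $r_0^2$. Each of the $2q$ rays therefore carries
exactly one critical point, at which
\begin{equation}
\label{value}
s=\frac\lambda{2b}+\cO(\lambda^2)\;,\qquad
\Psi=-\frac{\lambda^2}{4b}+\cO(\lambda^3)\;,\qquad
\partial_r^2\Psi>0\;.
\end{equation}

\item \emph{Indices and orbits.} These critical points are non-degenerate, and
their index alternates between $0$ and $1$ from one ray to the next. By
Lemma~\ref{lem_index}, they give $q$ points of $\cS_1$, on the rays with
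$\kappa\cos(q\varphi)<0$, and $q$ points of $\cS_2$. By~\eqref{equiv}, the
shift and the sign change act as $z\mapsto\omega z$ and $z\mapsto-z$. Together
they generate all rotations by multiples of $2\pi/q$, and for even $N$ the
shift alone does so. Hence $\cS_1$ and $\cS_2$ are single orbits of the stated
form.

\item \emph{The height.} For $N\neq4$ we have $b=\frac32$, and~\eqref{value}
gives~\eqref{height}. For $N=4$ we have $\lambda=1-\gamma$. The point
$x=\sqrt\lambda\,(1,1,-1,-1)$ satisfies $\Sigma x=x$ and $x^3=\lambda x$, so
it is stationary, and $V_\gamma(x)/4=-\lambda^2/4$. Since $\kappa>0$, the
$2$-saddles have $b=2$ and $\Psi=-\lambda^2/8+\cO(\lambda^3)$. Thus $x$ is a
$1$-saddle. \qedhere
\end{itemize}
\end{proof}

\begin{proof}[{\sc Proof of Remark~\ref{rem_shape}}]
We have $X_j(z,\bar z)=2r\cos(2\pi j/N+\varphi)+\cO(r^3)$, with $r^2$ given
by~\eqref{value}. The map $ze_1+\bar ze_{-1}\mapsto X(z,\bar z)$ is injective
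and $G$-equivariant, so it preserves isotropy groups. For even $N$, the
quantity $\kappa\cos(q\varphi)$ is negative at $\varphi=-\pi/2-\pi/N$ and
positive at $\varphi=-\pi/2$. For odd $N$, it has opposite signs at
$\varphi=0$ and $\varphi=-\pi/2$. Finally, by~\eqref{polar}, the restrictions
of $\Psi$ to the rays of $B$ and $A$ differ by
$4|\kappa|s^{q/2}[1+\cO(s+\lambda)]$. The difference of their minima lies
between the values of this expression at the two minimisers, which
proves~\eqref{gap}.
\end{proof}

\begin{proof}[{\sc Proof of Proposition~\ref{prop_M}}]
The root of unity $\omega^M$ has order $n=N/\gcd(N,M)\geq3$. Repeat the local
analysis of this section with $\omega^M$, $e_{\pm M}$ and $\gamma_M$ in place
of $\omega$, $e_{\pm1}$ and $\gamma_1$. In the signs $(-1)^N$ and in the
condition $N=4$, replace $N$ by $n$, and take $q=\lcm(2,n)=2N/\gcd(N,2M)$.
Then $\zeta=(-1)^n\omega^M$ is again a primitive $q$th root of unity, which is
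all that the proof of $\kappa\neq0$ requires. So $\Psi$ has $2q$ non-zero
critical points near $0$, all non-degenerate, half of index $0$ and half of
index $1$. The matrix $\gamma_M\Sigma-1$ has $2M-1$ negative eigenvalues, so
the index in Lemma~\ref{lem_index} is now raised by $2M-1$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
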